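\documentclass[onecolumn,pre,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cU}{{\cal U}}
\newcommand{\bE}{{\bf E}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bD}{{\bf D}}
\newcommand{\bH}{{\bf H}}
\newcommand{\pe}{{\bf e}}
\newcommand{\pb}{{\bf b}}
\newcommand{\pd}{{\bf d}}
\newcommand{\ph}{{\bf h}}
\newcommand{\bn}{{\bf n}}

\begin{document}

\title{A nonlinearly stable magnetic universe without singularity\\
in causal nonlinear electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chavanis [arXiv:2406.00087] has proposed a magnetic universe in which one
nonlinear electromagnetic Lagrangian accounts for inflation, radiation and
dark energy. The density of the field is bounded, but the spacetime is past
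incomplete and the electrodynamics is unstable at high density. We
determine when these defects can be removed. We first show that, for any
number of Abelian fields and any Lagrangian even in the electric field,
causality and stability imply $dP/d\rho\ge -4/3$. As a result, every flat
or open magnetic universe with these two properties has a curvature
singularity in its past, even if its density is bounded. We then consider
closed universes. We take any equation of state with $-4/3<dP/d\rho\le 1/3$
that describes radiation and dark energy at low density and acceleration at
high density. We construct an explicit Lagrangian for three fields, and
exact isotropic solutions of the Einstein equations with this equation of
state. They bounce without violating the null energy condition, inflate for
as many $e$-folds as desired, and pass through a radiation era to a dark
energy era. The theory is causal and stable on an open neighborhood of all
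the field values that they take. Finally, we prove that these universes are
nonlinearly stable: all sufficiently close initial data, with no symmetry
assumed, generate spacetimes whose timelike and null geodesics are complete
in the past and in the future. The construction covers the generalized
polytropic equations of state of index $n\ge 4$, up to an arbitrarily small
correction, and this threshold is optimal.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec_intro}

In a magnetic universe, the source of gravity is a magnetic field governed
by a nonlinear Lagrangian \cite{novello,kruglov}. Extending a model of
Kruglov \cite{kruglov}, Chavanis \cite{chavanis} considered (we set $c=1$)
\be
\cL=-\frac{\cF}{1+\cF/\rho_I}-\rho_\Lambda,\qquad \cF=\frac{B^2-E^2}{2}.
\label{i1}
\ee
Apart from the constant dark energy density $\rho_\Lambda$, this Lagrangian
gives the case $n=1$ of the generalized polytropic equation of state
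\be
P=\frac13\rho-\frac43\rho\left(\frac{\rho}{\rho_I}\right)^{1/n}.
\label{i2}
\ee
The resulting flat universe goes from an early de Sitter era, through a
radiation era, to a late de Sitter era. It is presented in \cite{chavanis}
as a universe without singularity.

This model has three weaknesses. First, although the cosmic time extends to
$-\infty$, null geodesics are past incomplete \cite{bgv}.\footnote{In the
complete model of \cite{chavanis}, the matter density $\propto a^{-3}$ also
overtakes the bounded density of the field as $a\to0$. This restores a big
bang at a finite time.} Second, a single field is not isotropic, so the
metric solves only averaged equations. Third, the electrodynamics is
unstable at high density, as in many similar models \cite{ggq}. This last
problem is not specific to Eq. (\ref{i1}). Using the causality conditions
of \cite{spl}, Russo and Townsend \cite{rt} showed that a causal,
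parity-invariant theory of one field, with zero vacuum energy, obeys the
strong energy condition. It cannot drive inflation. They also showed that
causal theories of one field admit no regular charged black holes
\cite{rt2}.

Some of these difficulties have been addressed separately. Piazza {\it et
al.} \cite{gaugid} showed that three orthogonal magnetic fields (a
``gaugid'') can drive slow-roll inflation with stable and subluminal linear
perturbations, much as an elastic solid does \cite{solid}. Their universe
is flat, hence still incomplete. The conditions under which the past
boundary of such a universe is a curvature singularity were found in
\cite{yq,glq}. On the other hand, positive spatial curvature allows a
bounce that respects the null energy condition \cite{mv,shu,burwig}. Easson
\cite{easson} has recently used it to build a complete inflationary
universe with a scalar field, and has studied its linear perturbations. To
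our knowledge, no inflationary universe based on nonlinear electrodynamics
has been shown to be both complete and causal, or to remain complete under
general perturbations.

In this paper, we call a theory {\it admissible} at a given value of the
field if its small-amplitude waves carry positive energy and are not faster
than light (the precise conditions are given in Sec. \ref{sec_adm}). We
establish three results.

(A) Take any number of Abelian fields and any Lorentz-invariant Lagrangian
that is even in the electric field. If the theory is admissible along the
evolution of a magnetic universe, then $dP/d\rho\ge-4/3$. If this universe
is flat or open, is expanding and has positive density, then the Ricci
curvature diverges along past null geodesics at a finite affine distance.

(B) Take any equation of state satisfying conditions (i)--(iii) of Sec.
\ref{sec_eos}. These require radiation and a positive cosmological constant
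at low density, acceleration at high density, and $-4/3<dP/d\rho\le1/3$.
There is an explicit Lagrangian for three Abelian fields, minimally coupled
to Einstein gravity, which has a one-parameter family of exact closed
isotropic solutions with this equation of state. They are timelike and null
geodesically complete. The theory is admissible on an open neighborhood of
all the field values that they take. The number of $e$-folds of inflation
can be arbitrarily large, and $|\bE|/|\bB|$ then tends to zero uniformly in
time.

(C) For each of these solutions, all smooth initial data that satisfy the
constraints and are close enough to its own, in a Sobolev norm of fixed
order, generate a globally hyperbolic solution that is timelike and null
geodesically complete in both time directions. Its field is admissible
everywhere.

Thus, an admissible magnetic universe can avoid the singularity only if it
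is closed, and in that case it can do so for an open set of initial data.

Section \ref{sec_ne} gives the field equations and defines admissibility.
Result (A) is derived in Sec. \ref{sec_flat}. The Lagrangian of result (B)
is built in Sec. \ref{sec_lag}, and its cosmology is described in Sec.
\ref{sec_closed}. Result (C) is proved in Sec. \ref{sec_stab}. Two
calculations are placed in the Appendices.

\section{Nonlinear electrodynamics and gravitation}
\label{sec_ne}

\subsection{The action and the field equations}

We consider $N$ Abelian fields $F^A=dA^A$ with the action
\be
S=\int\left[\frac{R}{16\pi G}+\cL(F^1,\dots,F^N)\right]\sqrt{-g}\,d^4x,
\ee
where $\cL$ is smooth and Lorentz invariant, and the signature is $(-+++)$.
In an orthonormal frame, $\cL$ depends on two $N\times3$ matrices $\bE$ and
$\bB$, whose rows are the electric and magnetic vectors. The dot product of
two such matrices is summed over both indices. Operations with a spatial
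vector, such as $\bn\times\bE$, act on each row. We set
\be
\bD=\frac{\partial\cL}{\partial\bE},\qquad
\bH=-\frac{\partial\cL}{\partial\bB},\qquad \cH=\bE\cdot\bD-\cL .
\ee
The energy density is $\cH$, the momentum density is
$\sum_A\bD^A\times\bB^A$, and the stress tensor is
\be
T_{ij}=(\cL+\bB\cdot\bH)\,\delta_{ij}-\sum_A\left(E^A_iD^A_j+H^A_iB^A_j\right).
\label{stress}
\ee
On a foliation with lapse ${\cal N}$ and shift $V$, we regard the rows as
spatial one-forms and denote the spatial Hodge dual by $*$. The nonlinear
Maxwell equations are
\be
(\partial_t-\pounds_V)\,{*\bB}=-d({\cal N}\bE),\qquad
(\partial_t-\pounds_V)\,{*\bD}=d({\cal N}\bH),\qquad
d{*\bB}=d{*\bD}=0 .
\label{maxwell}
\ee

\subsection{Causality and stability}
\label{sec_adm}

We denote perturbations by lowercase letters, and the Hessian of $\cL$ by
$Q(\pe,\pb)$. When $Q(\pe,0)$ is positive definite, $\cH$ is locally a
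function of $(\bD,\bB)$, with Hessian $\cH''$. A pair $(\pd,\pb)$ is
transverse if all its rows are orthogonal to one unit vector $\bn$. We say
that the theory is admissible at $(\bE,\bB)$ if
\begin{align}
Q(\pe,{\bm\xi}\times\pe)&>0 &&\text{for all $\pe\ne0$ and all vectors
$|{\bm\xi}|<1$},\label{C}\\
\cH''(\pd,\pb)&>0 &&\text{for all transverse $(\pd,\pb)\ne0$}.\label{S}
\end{align}

To interpret these conditions, consider a wave of phase
$\bn\cdot{\bf x}-vt$. It obeys
\be
v\,(\pd,\pb)=J(\pe,\ph),\qquad
J(\pe,\ph)\equiv(-\bn\times\ph,\ \bn\times\pe),
\label{wave}
\ee
where $(\pe,\ph)$ is the image of $(\pd,\pb)$ by the matrix $\cH''$. The
matrix $J$ is symmetric, its range is the space of transverse pairs, and it
is invertible on that space. Condition (\ref{S}) states that the waves have
positive energy. It makes the speeds of all transverse modes real and
nonzero, so there is neither a ghost nor a gradient instability.

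Next, put $\pb=\bn\times\pe/v$. The gradient of $\frac12
Q(\pe,\bn\times\pe/v)$ with respect to $\pe$ is $\pd+\bn\times\ph/v$.
Therefore, a wave of speed $v\neq0$ exists exactly when this quadratic form
is degenerate. Suppose that $Q(\pe,0)$ is positive definite. By continuity
from ${\bm\xi}=0$, condition (\ref{C}) holds if and only if no wave has
$|v|>1$. Likewise, if all waves have $|v|<1$, the inequality (\ref{C})
remains strict at $|{\bm\xi}|=1$.

\section{Flat and open magnetic universes}
\label{sec_flat}

In this section, $N$ is arbitrary and $\cL$ is even in $\bE$, as in
\cite{kruglov,chavanis,gaugid}. A magnetic universe has $\bE=0$ and
$\bB=\bB_0/a^2\ne0$, where $a$ is the scale factor. We write
$W(\bB)=-\cL(0,\bB)$, so that $\bH=\partial W/\partial\bB$. Equation
(\ref{stress}) gives
\be
\rho=\langle W\rangle,\qquad \rho+P=\frac23\langle\bB\cdot\bH\rangle .
\label{rhoP}
\ee
The brackets denote an average over an isotropic ensemble of $\bB_0$. They
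can be dropped if the stress is already isotropic. This includes the
prescription of \cite{chavanis} and the configuration of \cite{gaugid}.

\subsection{Lower bound on $dP/d\rho$}

Fix an admissible value of $\bB$. Since $\cL$ is even in $\bE$, we have
$Q(\pe,\pb)=Q(\pe,0)-W''(\pb)$ and $\cH''(0,\pb)=W''(\pb)$, where $W''$ is
the Hessian form of $W$. Let a $3\times3$ matrix $X$ act on each vector
$\bB^A$, and let $\Phi(X)$ be the average of $W''(OXO^T\bB)$ over all
rotations $O$. This quadratic form is invariant under rotations, so
\be
\Phi(X)=\Phi_0\left(\frac{{\rm tr}\,X}{3}\right)^2+\Phi_1|X_a|^2
+\Phi_2|X_s|^2,\qquad \Phi_0=W''(\bB),
\ee
where $X_a$ and $X_s$ are the antisymmetric and the symmetric traceless
parts of $X$.

Lorentz invariance gives two identities. If $X$ is antisymmetric,
$W(e^{\tau X}\bB)$ does not depend on $\tau$, so
$W''(X\bB)=-\bH\cdot X^2\bB$. The rotational average of $X^2$ is
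$-|X|^2I/3$. Hence
\be
\Phi_1=\frac13\,\bB\cdot\bH .
\ee
A boost of rapidity $\tau$ along a unit vector ${\bm\eta}$ creates the
electric field $\sinh\tau\;{\bm\eta}\times\bB$, and multiplies the part
$\bB_\perp$ orthogonal to ${\bm\eta}$ by $\cosh\tau$. At order $\tau^2$,
the invariance of $\cL$ gives
\be
Q({\bm\eta}\times\bB,0)=\bH\cdot\bB_\perp .
\label{boost}
\ee
The average of this quantity over ${\bm\eta}$ is $2\Phi_1$. In particular,
$\bB\cdot\bH>0$ by Eq. (\ref{C}).

We now take $X={\bm\eta}\,\bn^T-({\bm\eta}\cdot\bn)I$, for which
$X\bB=\bn\times({\bm\eta}\times\bB)$ is transverse. For ${\bm\eta}=\bn$ we
apply Eq. (\ref{S}). For ${\bm\eta}\perp\bn$ we apply Eq. (\ref{C}) with
$\pe={\bm\eta}\times\bB$ and ${\bm\xi}\to\bn$, and use Eq. (\ref{boost}).
After averaging over rotations, we obtain
\be
\frac49\Phi_0+\frac23\Phi_2\ge0,\qquad \frac12(\Phi_1+\Phi_2)\le2\Phi_1 .
\ee
These are the analogues of the conditions $c_L^2\ge0$ and $c_T^2\le1$ on
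the sound speeds of a solid \cite{solid}. Eliminating $\Phi_2$ gives
\be
W''(\bB)\ge-\frac32\,\bB\cdot\bH .
\ee
Since $\bB\propto a^{-2}$, it follows that
\be
a\frac{d}{da}(\bB\cdot\bH)=-2\left[\bB\cdot\bH+W''(\bB)\right]
\le\bB\cdot\bH .
\ee
This holds for each member of the ensemble. Therefore, $(\rho+P)/a$ is
positive and nonincreasing in $a$. With the conservation law
$a\,d\rho/da=-3(\rho+P)$, this means that
\be
\frac{dP}{d\rho}\ge-\frac43 .
\label{bound}
\ee

\subsection{The initial singularity}

The Friedmann equation is $H^2=8\pi G\rho/3-k/a^2$, with $H=\dot a/a$.
Suppose that $k\le0$, and that $H>0$ and $\rho>0$ at some scale factor
$a_*$. Toward the past, $\rho$ increases, so $H\ge[8\pi
G\rho(a_*)/3]^{1/2}$ and $a\to0$. Consider a null geodesic with tangent
$p^\mu$ and energy $p^0=1/a$. Its affine length in the past is $\int
a\,dt=\int_0^{a_*}da/H$, which is finite. If the theory is admissible
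throughout, the monotonicity of $(\rho+P)/a$ gives
\be
R_{\mu\nu}p^\mu p^\nu=8\pi G\,\frac{\rho+P}{a^2}\ge
8\pi G\,\frac{(\rho+P)(a_*)}{a_*\,a}\longrightarrow+\infty .
\ee
The geodesic cannot be continued in any $C^2$ extension of the spacetime.
Adding fluids with $\rho\ge0$ and $\rho+P\ge0$ only strengthens these
inequalities. This proves result (A). The role of $(\rho+P)/a^2$ as a test
of extendibility was identified in \cite{yq}. We see that admissibility
forces this quantity to diverge.

{\it Remark:} For Eq. (\ref{i2}), $dP/d\rho\to-1-4/(3n)$ as
$\rho\to\rho_I$. The bound (\ref{bound}) holds up to $\rho_I$ if and only
if $n\ge4$. For $n=1$, it fails when $\rho>5\rho_I/8$. At these densities,
no choice of $N$ or of $\cL$ in the above class can make the model of
\cite{chavanis} admissible.

\section{Nonlinear electrodynamics corresponding to a prescribed equation
of state}
\label{sec_lag}

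\subsection{The equation of state}
\label{sec_eos}

We specify the equation of state by a smooth function $\rho(s)$ on
$[0,\infty)$, where $s$ will be proportional to $a^{-4}$. Energy
conservation then requires
\be
P=\frac43s\rho'-\rho,\qquad
\frac{dP}{d\rho}=\frac13+\frac43\frac{s\rho''}{\rho'} .
\label{eos}
\ee
We make three assumptions.

(i) There are constants $s_M>0$ and $\rho_\Lambda>0$ such that
$\rho=\rho_\Lambda+s$ for $s\le s_M$.

(ii) For all $s$, we have $\rho'>0$ and $-4/3<dP/d\rho\le1/3$.

(iii) There are constants $s_I>0$ and $\gamma>0$ such that $w\equiv
P/\rho\le-(1+4\gamma)/3$ for $s\ge s_I$. Equivalently,
$s\rho'/\rho\le1/2-\gamma$ for $s\ge s_I$.

It is convenient to define
\be
\mu=\rho',\qquad \nu=2s\rho'',\qquad
u=\frac15\left(4+3\frac{dP}{d\rho}\right).
\ee
By (i) and (ii), $\rho$ is concave and
\be
0<\mu\le1,\qquad 0<u\le1,\qquad \nu=-\frac52\,\mu(1-u).
\label{ranges}
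\ee
Wherever $u<1$, we have $\nu<0$ and $\mu<1$.

\subsection{The Lagrangian}

From now on $N=3$. We define $Z=\bB+i\bE$. The complex symmetric matrix
$Y=ZZ^T$ is invariant under proper orthochronous Lorentz transformations,
and
\be
\frac12{\rm tr}\,Y=\cF+i\cG,\qquad
\cF=\frac{|\bB|^2-|\bE|^2}{2},\qquad \cG=\bE\cdot\bB .
\ee
We call a configuration isotropic if
\be
Z=zI,\qquad z=r\left[\cos\theta+i\mu(s)\sin\theta\right],\qquad
s=\frac32r^2,\qquad r>0,\qquad |\theta|<\frac{\pi}{6}.
\label{iso}
\ee
At fixed $r\cos\theta$, the derivative of ${\rm Im}\,z$ with respect to
$r\sin\theta$ is
\be
\mu+\nu\sin^2\theta>\frac38\,\mu>0 .
\label{leg}
\ee
The map $(s,\theta)\mapsto z$ is therefore a diffeomorphism onto an open
subset of $|\arg z|<\pi/6$. Let $\cU_1$ be the open set of all fields,
isotropic or not, for which $\cF+i\cG=3z^2/2$ with $z$ in this subset. On
$\cU_1$, the quantities $z$, $s$ and $\theta$ are smooth functions of
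$(\cF,\cG)$. We first define
\be
\cL_0(\cF,\cG)=2s\mu\sin^2\theta-\rho(s).
\label{L0}
\ee
For $\cG=0$, this reduces to the prescription $\cL_0=-\rho(\cF)$ of
\cite{chavanis}. On isotropic configurations, $\cL_0$ is the Legendre
transform of $\cH=\rho(s)$ with $s=(|\bD|^2+|\bB|^2)/2$, so that
\be
\bB=r\cos\theta\,I,\qquad \bD=r\sin\theta\,I,\qquad
\bE=\mu\bD,\qquad \bH=\mu\bB .
\label{const}
\ee
Thus $\theta$ is an angle of electric-magnetic duality, on which the energy
does not depend. This idea comes from self-dual electrodynamics \cite{gr}.
We use it only in the isotropic sector.

When $dP/d\rho$ is very negative, $\cL_0$ is unstable. Following the
principle of \cite{gaugid}, we add a term that resists anisotropy without
affecting the background. For two numbers $\alpha$ and $\beta$, consider
the quadratic form
\be
h_{\alpha,\beta}(\pd,\pb)=\alpha\,|\pd\cos\theta-\pb\sin\theta|^2
+\beta\,|\pd\sin\theta+\pb\cos\theta|^2
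\label{hab}
\ee
and its Legendre transform $\sup_{\pd}(2\pe\cdot\pd-h_{\alpha,\beta})$,
which is
\be
q_{\alpha,\beta}(\pe,\pb)=\frac{|\pe|^2+2(\alpha-\beta)\sin\theta\cos\theta\;
\pe\cdot\pb-\alpha\beta\,|\pb|^2}{\alpha\cos^2\theta+\beta\sin^2\theta}
\label{qab}
\ee
when the denominator is positive. We measure the anisotropy by the
symmetric traceless matrix $\Sigma$, and define $\cK$, as follows:
\be
\Sigma=\frac{Y-z^2I}{2z},\qquad
\cK=\frac12\left[q_{u/(2\mu),\,(3-2u)\mu}-q_{1/\mu,\,\mu}\right]
({\rm Im}\,\Sigma,\ {\rm Re}\,\Sigma).
\ee
Finally, let $\chi=\psi(u)^2$, where $\psi$ is a smooth function with
values in $[0,1]$, equal to $1$ for $u\le3/5$ and to $0$ for $u\ge4/5$. Our
Lagrangian is
\be
\cL=\begin{cases}
\cL_0+\chi\,\cK & \text{on }\cU_1,\\[2pt]
-\cF-\rho_\Lambda & \text{on }\cU_0=\{|\cF+i\cG|<3s_M/4\}.
\end{cases}
\label{L}
\ee
The two definitions agree on the overlap. Indeed, on $\cU_1$ we have
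$|\cF+i\cG|\ge s\cos^2\theta>3s/4$. On the overlap, this gives $s<s_M$,
hence $\mu=u=1$, $\chi=0$ and $\cL_0=-s\cos2\theta-\rho_\Lambda
=-\cF-\rho_\Lambda$.

The Lagrangian (\ref{L}) is smooth, Lorentz invariant and even in $\bE$. On
$\cU_0$, it describes three Maxwell fields with a cosmological constant
$\Lambda=8\pi G\rho_\Lambda$. Since $\cK$ is quadratic in $\Sigma$, it does
not change Eq. (\ref{const}) or the energy-momentum tensor of an isotropic
configuration.

\subsection{Speeds of propagation}
\label{sec_speed}

Let $Q_0$ and $Q_1$ be the Hessians of $\cL_0$ and of $\cL_0+\cK$. Two
properties of $Q_0$ are derived in Appendix \ref{app_hess}. First,
everywhere on $\cU_1$,
\be
Q_0(\pe,\pb)=q_{1/\mu,\,\mu}(\pe,\pb)+\cL_0''(\zeta),\qquad
\zeta=(\delta\cF,\delta\cG),
\label{Q0}
\ee
where the Hessian $\cL_0''$ with respect to $(\cF,\cG)$ is nonnegative, and
is positive definite if $u<1$. Second, at an isotropic configuration, $Q_0$
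does not mix the trace, antisymmetric and symmetric traceless parts of
$(\pe,\pb)$. On these three parts it equals $q_{\mu,\,\mu+\nu}$,
$q_{1/\mu,\,\mu}$ and $q_{1/\mu,\,\mu}$, respectively.

At an isotropic configuration, $\Sigma=0$ and $\delta\Sigma$ is the
symmetric traceless part of $\pb+i\pe$. Adding $\cK$ therefore replaces
only the third block. On each part, $Q_1$ equals $q_{\alpha,\beta}$, and the
corresponding $\cH''$ equals $h_{\alpha,\beta}$, with
\be
(\alpha_0,\beta_0)=\left(\mu,\frac{5u-3}{2}\mu\right),\qquad
(\alpha_1,\beta_1)=\left(\frac1\mu,\mu\right),\qquad
(\alpha_2,\beta_2)=\left(\frac{u}{2\mu},(3-2u)\mu\right).
\ee
In particular, $Q_1(\pe,0)$ is positive definite, by Eqs. (\ref{leg}) and
(\ref{qab}).

We now compute the speeds associated with $Q_1$. Equation (\ref{wave}) is
unchanged when $(\pd,\pb)$ and $(\pe,\ph)$ are rotated by the same duality
angle, so we may set $\theta=0$ in Eq. (\ref{hab}). By isotropy, we may
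take $\bn$ along the third axis. A transverse matrix then has a vanishing
third column. These matrices split into four orthogonal subspaces, on which
$\cH''$ is diagonal:
\be
\begin{array}{l|c|c}
\text{subspace} & \text{coefficient of }|\pd|^2 &
\text{coefficient of }|\pb|^2\\ \hline
\text{symmetric traceless $2\times2$ block} & \alpha_2 & \beta_2\\
\text{third row} & (\alpha_1+\alpha_2)/2 & (\beta_1+\beta_2)/2\\
\text{multiples of }{\rm diag}(1,1,0) & (2\alpha_0+\alpha_2)/3 &
(2\beta_0+\beta_2)/3=\mu u\\
\text{antisymmetric $2\times2$ block} & \alpha_1 & \beta_1
\end{array}
\label{table}
\ee
All the entries are positive, even when $\beta_0<0$. The isometry
$\bn\times$ preserves each of the first two subspaces and exchanges the
last two. Each squared speed is the product of a coefficient of $|\pb|^2$
and of the coefficient of $|\pd|^2$ on the image subspace. This gives
\be
v^2=\frac{u(3-2u)}{2}\ \ (\text{twice}),\qquad
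1-\frac{u^2}{4}\ \ (\text{twice}),\qquad u,\qquad \frac{4\mu^2+u}{6}.
\label{speeds}
\ee
For $0<u<1$, all six values lie strictly between $0$ and $1$. By Sec.
\ref{sec_adm}, we conclude that
\be
Q_1(\pe,{\bm\xi}\times\pe)>0\qquad
\text{for }\pe\ne0,\ |{\bm\xi}|\le1,\ u<1 .
\label{Q1}
\ee

{\it Remark:} The compression wave has squared speed $u$, not $dP/d\rho$.
The difference is due to the shear stress of the three fields. This is why
a negative $dP/d\rho$ causes no instability here.

\subsection{Conditions of validity}
\label{sec_valid}

At an isotropic configuration, the Hessian of the full Lagrangian (\ref{L})
is $Q=(1-\chi)Q_0+\chi Q_1$. Condition (\ref{C}) follows from Eqs.
(\ref{Q0}) and (\ref{Q1}), because $\pe\cdot({\bm\xi}\times\pe)=0$ and
$|{\bm\xi}\times\pe|<|\pe|$.

For $u\le3/5$, we have $\chi=1$, and condition (\ref{S}) follows from Eq.
(\ref{table}). For $u\ge3/5$, we have $\beta_0\ge0$, so the trace block of
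$\cH''$ is nonnegative. Each of the other two blocks of $Q$ has the form
$A_1|\pe|^2+2A_2\,\pe\cdot\pb-A_3|\pb|^2$ with $A_1,A_3>0$. Its Legendre
transform, $|\pd-A_2\pb|^2/A_1+A_3|\pb|^2$, is positive definite. Since a
nonzero transverse pair cannot be a pure trace, condition (\ref{S}) holds
again.

Condition (\ref{S}) extends to nearby fields by continuity. For condition
(\ref{C}), continuity is not enough, because some waves travel exactly at
the speed of light when $\chi=0$. The required argument is given in
Appendix \ref{app_caus}. We conclude that {\it the theory (\ref{L}) is
admissible on $\cU_0$ and on an open neighborhood of all the isotropic
configurations.}

{\it Remark:} The case $\theta=0$ gives admissible, purely magnetic
configurations with any $dP/d\rho$ in $(-4/3,1/3]$. The constant in Eq.
(\ref{bound}) is therefore optimal.

\section{Complete evolution of the closed universe}
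\label{sec_closed}

\subsection{Exact solution of the field equations}

Let $\sigma^A$ be an invariant orthonormal coframe on the unit sphere
$S^3$, oriented so that $d\sigma^A=2\,{*\sigma^A}$. We take
\be
ds^2=-dt^2+a(t)^2\sum_A(\sigma^A)^2 ,
\ee
and we take the fields (\ref{const}) in the coframe $a\sigma^A$, with $r$
and $\theta$ depending only on $t$. This is the Abelian version of an
ansatz familiar from Yang--Mills and non-Abelian Born--Infeld cosmology
\cite{dgzz}. The Gauss constraints hold identically. The remaining
equations (\ref{maxwell}) are
\be
\frac{d}{dt}(a^2r\cos\theta)=-2\mu\,ar\sin\theta,\qquad
\frac{d}{dt}(a^2r\sin\theta)=2\mu\,ar\cos\theta .
\ee
They state that $a^2r$ is constant and that the duality angle rotates:
\be
s=s_b\left(\frac{a_b}{a}\right)^4,\qquad \dot\theta=\frac{2\mu}{a}.
\label{sol}
\ee
The momentum density vanishes. By Eqs. (\ref{stress}) and (\ref{const}),
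the energy density is $\rho(s)$ and
$T_{ij}=(\frac43s\mu-\rho)\delta_{ij}$. The energy-momentum tensor is thus
exactly that of a perfect fluid with the equation of state (\ref{eos}). No
average is needed. The Einstein equations become
\be
\dot a^2=\frac{8\pi G}{3}\rho a^2-1,\qquad
\ddot a=\frac{8\pi G}{3}(\rho-2s\rho')\,a .
\label{fried}
\ee

\subsection{Evolution of the scale factor}

We choose $s_b$ and impose $a=a_b=[8\pi G\rho(s_b)/3]^{-1/2}$, $\dot a=0$
and $\theta=0$ at $t=0$. Then $a$ is even in $t$ and $\theta$ is odd. The
first equation (\ref{fried}) is a first integral of the second, and reads
\be
\dot a^2=\frac{f(s)}{f_b}-1,\qquad f(s)=\frac{\rho(s)}{\sqrt s},\qquad
f_b=f(s_b).
\label{adot}
\ee
By (iii), $s^\gamma f(s)$ is nonincreasing for $s\ge s_I$, so $f_b\to0$ as
$s_b\to\infty$. By (i), $f$ has a positive minimum $f_{\min}$ on $(0,s_I]$.
We take $s_b\ge2s_I$ large enough that $2^\gamma f_b\le f_{\min}$. Then
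$f\ge2^\gamma f_b$ for all $s\le s_b/2$, and
\be
\dot a^2\ge\left(\frac{s_b}{s}\right)^\gamma-1\quad
\left(\frac{s_b}{2}\le s\le s_b\right),\qquad
\dot a^2\ge(1-2^{-\gamma})\frac{f(s)}{f_b}\quad
\left(0<s\le\frac{s_b}{2}\right).
\label{lower}
\ee

Since $\ddot a(0)>0$, the universe bounces at $t=0$. By Eq. (\ref{lower}),
it then expands without limit. Since $H^2\le8\pi G\rho(s_b)/3$, the
solution exists for all times. Along a causal geodesic of mass $m\ge0$ and
comoving momentum $p$, the quantity $dt/d\lambda=(m^2+p^2/a^2)^{1/2}$ is
bounded because $a\ge a_b$. All these geodesics are therefore complete. The
curvature is bounded, and $\rho+P=4s\mu/3$ is always positive.

After the bounce, the expansion accelerates at least until $s=s_I$, that
is, for at least
\be
N_e=\frac14\ln\frac{s_b}{s_I}
\ee
$e$-folds. If $s_M\gg\rho_\Lambda$, there is a radiation era for
$\rho_\Lambda\ll s\le s_M$. For $s\ll\rho_\Lambda$, the universe is in a
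dark energy era, and $H\to H_\Lambda=(8\pi G\rho_\Lambda/3)^{1/2}$. For all
$s\le s_I$, the curvature parameter satisfies $|\Omega_k|=1/\dot a^2\le
f_b/(f_{\min}-f_b)$. It is as small as desired when $s_b$ is large.

\subsection{Evolution of the electric field}

It remains to check that $|\theta|<\pi/6$ at all times. From Eq.
(\ref{sol}),
\be
\theta_\infty\equiv\sup_t|\theta|=\frac12\int_0^{s_b}
\frac{\mu(s)\,ds}{s\,|\dot a|}.
\ee
The concavity of $\rho$ gives $\mu\le\rho/s=f/\sqrt s$. In particular,
$\mu\le2f_b/\sqrt{s_b}$ on $[s_b/2,s_b]$. Using Eq. (\ref{lower}), we find
\be
\theta_\infty\le\frac12\left(\frac{f_b}{1-2^{-\gamma}}\right)^{1/2}
\int_0^\infty\frac{\mu\,ds}{s\sqrt f}
+\frac{f_b}{\sqrt{s_b}}\int_{1/2}^1\frac{dx}{x\sqrt{x^{-\gamma}-1}} .
\ee
The first integrand is $O(s^{-3/4})$ at zero and $O(s^{-3/2})$ at infinity.
The second has an integrable singularity at $x=1$. Neither integral depends
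on $s_b$, so
\be
\theta_\infty=O\big(\sqrt{f_b}\big)\qquad(s_b\to\infty).
\ee
For all sufficiently large $s_b$, the solution therefore stays among the
isotropic configurations (\ref{iso}). Moreover,
$|\bE|/|\bB|=\mu|\tan\theta|$ tends to zero uniformly in time. Together
with Sec. \ref{sec_valid}, this proves result (B).

{\it Remark:} The sphere $S^3$ carries no conserved magnetic flux, and the
field is a standing wave. It remains almost purely magnetic because it
completes only a small fraction of an oscillation during the whole history
of the universe.

\subsection{Application to the generalized polytropic equation of state}

Let $n\ge4$ and $y=(s/\rho_I)^{1/n}$. Let $\Theta(s)\in[0,1]$ be a smooth
step, equal to $0$ for $s\le s_M$ and to $1$ for $s\ge2s_M$. We define
$\rho(s)$ by
\be
\frac{s\mu'}{\mu}=-\Theta(s)\,\frac{n+1}{n}\,\frac{y}{1+y},\qquad
\mu(0)=1,\qquad \rho(0)=\rho_\Lambda .
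\label{poly}
\ee
Condition (i) is clear. Condition (ii) holds because the right-hand side
lies in $(-5/4,0]$. Integration gives $1\le\mu(1+y)^{n+1}\le C_M$, with
$C_M=[1+(2s_M/\rho_I)^{1/n}]^{n+1}$. Hence $s\mu\to0$ and $w\to-1$ as
$s\to\infty$, which gives (iii). Writing $s=\rho_I(a_1/a)^4$ and
integrating again, we obtain
\be
\frac{\rho_I}{[1+(a/a_1)^{4/n}]^n}\le\rho-\rho_\Lambda\le
\frac{C_M\,\rho_I}{[1+(a/a_1)^{4/n}]^n}.
\ee
The left-hand side is the density associated with Eq. (\ref{i2})
\cite{chavanis}, and $C_M\to1$ as $s_M/\rho_I\to0$. Taking
$\rho_\Lambda\ll s_M\ll\rho_I\ll s_b$, we recover the three eras of
\cite{chavanis}: a plateau at $\rho\simeq\rho_I$, radiation, and dark
energy. They are now preceded by a bounce and by a contracting phase.

{\it Remark:} The quadratic case $n=1$ of Eq. (\ref{poly}) can be kept up
to any $y<5/3$, provided that $s\mu'/\mu$ is then continued smoothly,
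within $(-5/4,0]$, to a constant in $(-5/4,-1)$. Conditions (i)--(iii) hold
and the density is bounded. This retains the exit from inflation of
\cite{chavanis}, which occurs at $y=1$.

\section{Nonlinear stability}
\label{sec_stab}

We fix one of the solutions of Sec. \ref{sec_closed}, which we call the
background. We define $T>0$ by $s(\pm T)=s_M/2$. For $|t|\ge T$, the
background has $|\cF+i\cG|=s\le s_M/2$, so it lies in $\cU_0$. We consider
smooth data $(g_{ij},K_{ij},\bD,\bB)$ on $S^3$ that satisfy the Einstein
and Gauss constraints and are close to the background data at $t=0$.

\subsection{Contraction, bounce and inflation}
\label{sec_cauchy}

On $[-T-1,T+1]$, the background fields trace a compact curve. On a
neighborhood of this curve, the theory is admissible and $(\bD,\bB)$ can be
used as variables. We impose the wave gauge
$g^{\alpha\beta}(\Gamma^\lambda_{\alpha\beta}
-\bar\Gamma^\lambda_{\alpha\beta})=0$, where the bar denotes the
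background. The Einstein equations then become quasilinear wave equations,
which form a symmetric hyperbolic system for $(g,\partial g)$ \cite{cb}.
The electromagnetic field enters them without derivatives. The evolution
equations (\ref{maxwell}) contain at most first derivatives of the metric.
The principal symbol of the system for $U=(g,\partial g,\bD,\bB)$ is
therefore block diagonal.

For a unit wave vector $\bn$, the electromagnetic block is ${\cal
N}J\cH''$ plus a multiple of the identity. The matrix $\cH''$ is not
positive when $u<3/5$, so it cannot serve as a symmetrizer. Positivity on
the constrained modes is nevertheless enough, as in the theory of systems
with involutions \cite{dafermos}. Let $\Pi(\bn)$ be the orthogonal
projection of all rows on $\bn$, and define
\be
{\cal S}=\cH''+C\,\Pi(\bn).
\ee
By Eq. (\ref{S}), $\cH''$ is positive on the kernel of $\Pi$. By
compactness, ${\cal S}$ is uniformly positive definite near the background
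if the constant $C$ is large enough. Since $\Pi J=0$, the product
\be
{\cal S}\,J\cH''=\cH''J\cH''
\ee
is symmetric. The whole system thus has a positive symmetrizer that depends
smoothly on $U$ and $\bn$.

We use the standard theory of quasilinear systems with such a symmetrizer
(\cite{taylor}, Chap. 5; \cite{metivier}), which applies on a compact
manifold by a partition of unity. For $m>5/2$, the Cauchy problem has a
unique local solution in $H^m$, which is smooth if the data are. It can be
continued as long as its $C^1$ norm is bounded and its values stay in a
compact subset of the domain of the system. The difference $U-\bar U$
solves a system of the same type that admits the zero solution. As long as
this difference is small, the energy estimate gives
\be
\|(U-\bar U)(t)\|_{H^m}\le C'e^{C'|t|}\,\|(U-\bar U)(0)\|_{H^m}.
\ee
For sufficiently close data, the solution therefore exists on $[-T-1,T+1]$,
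remains as close to the background as desired, and is admissible.

This solution satisfies the full equations. The evolution equations
(\ref{maxwell}) imply $(\partial_t-\pounds_V)\,d{*\bB}=0$, and likewise for
$\bD$, so the Gauss constraints propagate. All the Maxwell equations then
hold, and $\nabla^\mu T_{\mu\nu}=0$. We choose the initial time derivatives
of the lapse and shift so that the gauge condition holds at $t=0$. By the
Bianchi identity, the gauge vector obeys a homogeneous wave equation. Its
initial time derivative vanishes by the Einstein constraints, so it
vanishes identically \cite{cb}.

\subsection{The two dark energy eras}

Near $t=T$, the perturbed field lies in $\cU_0$. There, it solves the
Einstein--Maxwell equations with $\Lambda>0$ and gauge group $U(1)^3$. We
use the following theorem of Friedrich \cite{friedrich91} (see also
\cite{friedrich15}, Sec. 3.1).

{\it Consider a solution of the Einstein--Maxwell--Yang--Mills equations
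with $\Lambda>0$ and a compact Cauchy surface. Suppose that the conformal
factor $\Omega$, the metric $\Omega^2g$ and the field strengths extend
smoothly to a compact spacelike future boundary, on which $\Omega=0$ and
$d\Omega\neq0$. Then the same holds for all smooth data that are close
enough in a suitable Sobolev norm. The conformal fields stay uniformly
close to those of the reference solution.}

The last statement is the Cauchy stability of the conformal field
equations, on which the theorem rests. To check the hypothesis, we set
$\Omega=1/a$ and $d\eta=dt/a$. The rescaled background metric is that of
the Einstein cylinder. For $t\ge T$, Eq. (\ref{fried}) becomes
\be
\left(\frac{d\Omega}{d\eta}\right)^2=H_\Lambda^2-\Omega^2
+\frac{8\pi G}{3}s_ba_b^4\,\Omega^4 .
\ee
Hence $\Omega$ reaches zero at a finite value of $\eta$, with
$d\Omega/d\eta=-H_\Lambda$, and continues smoothly. The field strengths
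also continue smoothly, since $a^2r$ is constant and $d\theta/d\eta=2$.

We take $m$ large enough in Sec. \ref{sec_cauchy}, and apply the theorem to
the data induced at $t=T$. The invariant $\cF+i\cG$ equals $\Omega^4$ times
the same invariant computed with the rescaled metric. It therefore stays
uniformly close to its background value, and its modulus remains below
$3s_M/4$. The Einstein--Maxwell solution never leaves $\cU_0$, so it is a
solution of the theory (\ref{L}). By uniqueness, it joins smoothly to the
solution of Sec. \ref{sec_cauchy}.

Near a smooth spacelike conformal boundary, the metric can be put in the
Gaussian form
\be
ds^2=-d\tau^2+g_{ij}dx^idx^j,\qquad g_{ij}=e^{2H_\Lambda\tau}\hat g_{ij},
\ee
where $\hat g_{ij}$ is a smooth function of $e^{-H_\Lambda\tau}$ and $x$ up
to the boundary. For large $\tau$, the tensor $\partial_\tau g_{ij}$ is
positive definite. Along a geodesic,
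\be
\frac{d^2\tau}{d\lambda^2}=-\frac12\,\partial_\tau g_{ij}\,
\frac{dx^i}{d\lambda}\frac{dx^j}{d\lambda}\le0 .
\ee
Every future-inextendible causal geodesic reaches arbitrarily large $\tau$,
because the spacetime is foliated by compact Cauchy surfaces. Since
$d\tau/d\lambda$ is bounded, this takes an infinite affine length. The
time-reversed argument applies for $t\le-T$. This proves result (C).

\subsection{Initial data without symmetry}

We finally check that the constraints allow many such perturbations. We
take $K_{ij}=0$ and $\bE=\bD=0$, so that the momentum constraint holds. We
choose any closed two-forms $F^A$ and any metric $g'_{ij}$ close to their
background values, and set $g_{ij}=e^{2\varphi}g'_{ij}$. The remaining
constraint is ${}^{(3)}R=16\pi GW(\bB)$. On the background, a variation of
$\varphi$ gives $\delta\,{}^{(3)}R=-(4\nabla^2+12)\varphi/a_b^2$ and
$\delta W=-3(\rho+P)\varphi$, where $\nabla^2$ is the Laplacian of the unit
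sphere. The linearized operator therefore has the eigenvalues
\be
\frac{4}{a_b^2}\left[\ell(\ell+2)+\frac32(1+3w_b)\right],\qquad
\ell=0,1,2,\dots,
\ee
where $w_b=w(s_b)$. Since $-1<w_b<-1/3$, the first eigenvalue is negative
and all the others are positive. The operator is invertible, and the
implicit function theorem gives a small smooth solution $\varphi$. We
obtain an infinite-dimensional family of data. They have no continuous
symmetry if $g'_{ij}$ has no conformal Killing vector.

\section{Conclusion}

We have shown that a bounded density does not make a magnetic universe
nonsingular. For Lagrangians even in the electric field, causality and
stability impose $dP/d\rho\ge-4/3$, and this forces a curvature singularity
in the past of every flat or open model. The quadratic equation of state of
\cite{chavanis} violates this bound above $5\rho_I/8$.

In a closed universe, the scenario of \cite{chavanis} can be carried out.
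The Lagrangian (\ref{L}) produces a bounce, inflation, a radiation era and
a dark energy era, as an exact solution of general relativity that respects
the null energy condition. The solution is complete and causal, and it
keeps both properties under all sufficiently small perturbations of the
initial data. The allowed equations of state reach down to the optimal
bound, which corresponds to the polytropic index $n=4$.

These results have limits. The Lagrangian is smooth but not analytic. We
have proved that it is admissible for weak fields and near the isotropic
configurations, which is all that the perturbed solutions explore, but not
for arbitrary strong fields. The size of the allowed perturbations depends
on $s_b$. We have not estimated it, and we do not claim that the
contracting phase is an attractor. Finally, the three fields form a hidden
sector, and baryonic and dark matter are not included. They would have to
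be produced after inflation. Their production and the spectrum of
primordial fluctuations remain to be studied.

\appendix

\section{The Hessian of $\cL_0$}
\label{app_hess}

Along the isotropic configurations, $d\cL_0=\bD\cdot d\bE-\bH\cdot d\bB$,
with the fields (\ref{const}). We compare this with $d\cF=\bB\cdot
d\bB-\bE\cdot d\bE$ and $d\cG=\bE\cdot d\bB+\bB\cdot d\bE$, and find
\be
\frac{\partial\cL_0}{\partial\cF}=-\frac{\mu}{\Delta},\qquad
\frac{\partial\cL_0}{\partial\cG}
=\frac{(1-\mu^2)\sin\theta\cos\theta}{\Delta},\qquad
\Delta=\cos^2\theta+\mu^2\sin^2\theta .
\ee
These formulae hold on all of $\cU_1$, because every value of $(\cF,\cG)$
there is attained by an isotropic configuration. The second variations of
the invariants are $\delta^2\cF=|\pb|^2-|\pe|^2$ and
$\delta^2\cG=2\pe\cdot\pb$. The chain rule and Eq. (\ref{qab}) then give
Eq. (\ref{Q0}).

At an isotropic configuration, $\zeta$ depends only on the trace parts of
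$(\pe,\pb)$, and it determines them. On the other two parts, $Q_0$ is
therefore $q_{1/\mu,\,\mu}$. On the trace part, $Q_0$ is the Legendre
transform of the Hessian of $\rho(s)$. This Hessian is
\be
\mu\left(|\pd|^2+|\pb|^2\right)+\nu\,|\pd\sin\theta+\pb\cos\theta|^2
=h_{\mu,\,\mu+\nu}(\pd,\pb),
\ee
so $Q_0=q_{\mu,\,\mu+\nu}$ there. For pure traces, Eq. (\ref{Q0}) gives
$\cL_0''(\zeta)=q_{\mu,\,\mu+\nu}-q_{1/\mu,\,\mu}$. Comparing the
coefficients of $|\pe|^2$, $\pe\cdot\pb$ and $|\pb|^2$, this difference can
be written as
\be
\cL_0''(\zeta)=\frac{1-\mu^2}{\mu\Delta}\,
|\pe\cos\theta-\mu\pb\sin\theta|^2
-\frac{\nu}{\mu(\mu+\nu\sin^2\theta)}\,
|\pe\sin\theta+\mu\pb\cos\theta|^2 .
\ee
By Eqs. (\ref{ranges}) and (\ref{leg}), both terms are nonnegative. If
$u<1$, both coefficients are nonzero. The two linear combinations are
independent, so $\cL_0''$ is then positive definite.

\section{Causality near the isotropic configurations}
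\label{app_caus}

We evaluate all Hessians on $(\pe,{\bm\xi}\times\pe)$, with $\pe\neq0$ and
$|{\bm\xi}|\le1$. We set $\omega=|\pe|^2-|{\bm\xi}\times\pe|^2$, which is
nonnegative, and positive if $|{\bm\xi}|<1$. For such perturbations,
$\delta^2\cF=-\omega$ and $\delta^2\cG=0$. Equation (\ref{Q0}) becomes
\be
Q_0=\frac{\mu}{\Delta}\,\omega+\cL_0''(\zeta).
\label{b1}
\ee
We fix an isotropic configuration and distinguish three cases.

(a) If $u>4/5$, then $\cL=\cL_0$ in a neighborhood. Condition (\ref{C})
follows there from Eq. (\ref{b1}).

(b) If $\chi>0$, then $Q=(1-\chi)Q_0+\chi Q_1$ is strictly positive on the
compact set $|\pe|=1$, $|{\bm\xi}|\le1$, by Eq. (\ref{Q1}). It remains so
in a neighborhood.

(c) Suppose that $u\le4/5$ and $\chi=0$. At nearby fields, the Hessian is
exactly
\be
Q=(1-\chi)Q_0+\chi Q_1+2\,\delta\chi\,\delta\cK+\cK\,\delta^2\chi .
\ee
In a small neighborhood, $\chi\le1/2$. By Eqs. (\ref{b1}) and (\ref{Q1}),
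there is also a constant $c_0>0$ such that
\be
Q_0\ge c_0\left(\omega+|\zeta|^2\right),\qquad Q_1\ge c_0|\pe|^2 .
\ee
The function $\chi=\psi^2$ depends only on $(\cF,\cG)$, and $\cK$ is
quadratic in $\Sigma$ with smooth coefficients. For some constant $C$, we
therefore have
\be
|\delta\chi|\le C\sqrt\chi\,|\zeta|,\qquad
|\delta^2\chi|\le C\left(\omega+|\zeta|^2\right),\qquad
|\cK|\le C|\Sigma|^2,\qquad |\delta\cK|\le C|\Sigma|\,|\pe| .
\ee
It follows that
\be
Q\ge\left(\frac{c_0}{2}-C^2|\Sigma|^2\right)\left(\omega+|\zeta|^2\right)
+c_0\chi|\pe|^2-2C^2|\Sigma|\sqrt\chi\,|\zeta|\,|\pe| .
\ee
We shrink the neighborhood until $C^2|\Sigma|^2\le c_0/4$ and
$2C^2|\Sigma|\le c_0$. Since
$|\zeta|^2/4+\chi|\pe|^2\ge\sqrt\chi\,|\zeta|\,|\pe|$, we obtain $Q\ge
c_0\,\omega/4$. This is positive for $|{\bm\xi}|<1$, which is condition
(\ref{C}).

\end{document}
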